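\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\lam}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title[Smoothness or mode locking for discounted H-J equations]{Smoothness or mode locking of solutions of discounted Hamilton-Jacobi equations on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

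\begin{document}

\begin{abstract}
We study, at any distance from integrability, the periodic viscosity solution of
\[u_t+\lam u+H(x,c+u_x,t)+V(x,t)=0,\quad (x,t)\in\T^2,\]
where $H$ is a smooth Tonelli Hamiltonian and $\lam>0$ is arbitrary. For almost every smooth potential $V$, we prove that the following alternative holds for all $c$ outside a set of Hausdorff dimension zero. Either the Aubry set consists of finitely many hyperbolic periodic orbits and of orbits connecting them, or the solution is $C^\infty$ and the graph of $c+u_x$ is a Diophantine KAM torus. No smallness is required of the potential, of the discount, or of its inverse.
\end{abstract}
\maketitle

\section{Introduction}\label{sec_intro}

Let $\T=\R/\Z$, and let $\|x\|_\T$ be the distance from $x$ to the integers. A point of the cylinder $\T\times\R$ is written $z=(x,p)$, and $\pi(z)=x$. Given a Hamiltonian $H(x,p,t)$, a potential $V(x,t)$ and a discount factor $\lam>0$, we consider the equations
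\begin{equation}\label{HJ}\tag{HJ$_c$}
u_t+\lam u+H(x,c+u_x,t)+V(x,t)=0,\quad (x,t)\in\T^2,
\end{equation}
indexed by the cohomology class $c\in\R$. Each of them has a unique viscosity solution $u_c$. The characteristics obey the damped Hamiltonian system
\begin{equation}\label{ODE}
\dot x=H_p,\qquad \dot p=-H_x-V_x-\lam(p-c),
\end{equation}
whose time-one map $f$ has Jacobian $e^{-\lam}$. For $H=p^2/2$ this is the driven pendulum $\ddot x+\lam\dot x+V_x(x,t)=\lam c$. The orbits that stay on the graph of $c+\partial_xu_c$ for all time form the \emph{Aubry set} $\cA_c$. They have a common rotation number $\rho(c)$, which is a continuous non-decreasing function of $c$.

Discounted equations are a basic tool of weak KAM theory. In the autonomous setting their solutions converge to a critical solution as $\lam\to0$. This was proved by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}, and by Chen \cite{Chen} for continuous Hamiltonians depending nonlinearly on the unknown function. Aubry-Mather theory has also been developed for fixed $\lam>0$, see \cite{LeC,Cas,MS}. These results need no smallness assumption, but they give only Lipschitz solutions. KAM theory \cite{CCL} gives smooth quasi-periodic solutions, but it needs a good approximate solution to start from. The question of this paper is how large the gap between the two theories is: \emph{how often is a solution with irrational rotation number not a KAM solution?}

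For circle maps, which model infinite dissipation, the answer is classical. In a monotone family of smooth diffeomorphisms, almost every map with irrational rotation number is smoothly conjugate to a rotation \cite{Yoc,Tsu}. For maps with non-flat critical points the irrational parameters have measure zero \cite{Swi}, and for expanding maps with a flat spot they have Hausdorff dimension zero \cite{Vee}. Since the numerical work of Bohr, Bak and Jensen \cite{BBJ}, damped driven oscillators have been expected to behave like circle maps.

The obstacle is that a reduction to a circle map requires a dominated splitting, and this splitting degenerates when an invariant circle breaks down, see \cite{Rand,CF}. Solutions of intermediate type do exist: Kong, Massetti and Wang \cite{KMW} give analytic dissipative twist maps with Lipschitz, non-$C^1$ invariant graphs of every irrational rotation number. See also \cite{ZZ} on the breakdown of graphs, and \cite{SX} on Aubry's related conjecture for conservative maps. We show that, for a typical potential, all the intermediate cases together occupy a set of classes of dimension zero.

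\subsection{Setup and main result}
We assume that $H\in C^\infty(\T\times\R\times\T)$ satisfies:
\begin{enumerate}
\item[\textbf{(H1)}] $H_{pp}>0$ everywhere.
\item[\textbf{(H2)}] $H(x,p,t)/|p|\to+\infty$ as $|p|\to\infty$, uniformly in $(x,t)$.
\item[\textbf{(H3)}] $|H_x|\leq C(1+|p|)$ for some constant $C$.
\end{enumerate}
The role of {\bf(H3)} is to make the flow of \eqref{ODE} complete for all $V$, $\lam$ and $c$.

The words \emph{almost every potential} refer to the random Fourier series
\begin{equation}\label{random}
V=\sum_{k\in\Z^2}\sigma_k\,a_k\,g_k,\qquad \sigma_k=\exp\big(-\log^2(2+|k|)\big).
\end{equation}
Here $|k|$ is the maximum norm, the functions $g_k(x,t)=(\cos+\sin)\big(2\pi k\cdot(x,t)\big)$ form an orthonormal basis of $L^2(\T^2)$, and the $a_k$ are independent and uniformly distributed in $[-1,1]$. These potentials form a compact subset of $C^\infty(\T^2)$.

\begin{The}\label{main1}
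Let $H$ satisfy {\bf(H1)--(H3)} and let $\lam>0$. For almost every potential $V$ there is a set $\cN\subset\R$ of Hausdorff dimension zero such that each $c\notin\cN$ satisfies one of the following:
\begin{enumerate}
\item[(A)] The rotation number is rational and constant near $c$. The set $\cA_c$ contains finitely many periodic orbits, all hyperbolic, and each of its orbits is asymptotic to a periodic orbit in both directions of time.
\item[(B)] The rotation number is Diophantine and $u_c\in C^\infty(\T^2)$. The graph of $c+\partial_xu_c$ is a normally attracting invariant torus of \eqref{ODE}, on which the flow is $C^\infty$ conjugate to the linear flow of frequency $(\rho(c),1)$.
\end{enumerate}
\end{The}

\begin{Cor}
For almost every $V$, the set of $c$ such that $\rho(c)$ is irrational and $u_c\notin C^\infty(\T^2)$ has Hausdorff dimension zero.
\end{Cor}

This set includes the classes for which $u_c$ has a shock and the minimal set is a Cantor set. It also includes those for which there is an invariant torus of limited regularity.

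\begin{Rem}
One may replace $H$ by $H+V_0$ for any $V_0\in C^\infty(\T^2)$. Hence the theorem holds for every translate of the measure \eqref{random}, and in particular for a dense set of smooth potentials. It also holds simultaneously along any given sequence $\lam_j\to0$. The set $\cN$ is uncountable on every interval where $\rho$ is not constant, since $\rho$ takes uncountably many Liouville values there.
\end{Rem}

A part of the theorem is true for every potential. When $\rho(c)$ is irrational, $\cA_c$ carries a unique invariant probability measure $\mu_c$, whose support we denote by $\cM_c$.

\begin{The}\label{main2}
Let $H$ satisfy {\bf(H1)--(H3)}, let $\lam>0$ and let $V\in C^\infty(\T^2)$. There is a set $\cN_1$ of Hausdorff dimension zero such that for $c\notin\cN_1$:
\begin{enumerate}
\item[(1)] if $\rho(c)$ is rational, then $\rho$ is constant near $c$;
\item[(2)] if $\rho(c)$ is irrational, then it is Diophantine and the Lyapunov exponents of $\mu_c$ are $0$ and $-\lam$;
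\item[(3)] if, in the second case, $\cM_c$ has a dominated splitting, then {\rm(B)} holds.
\end{enumerate}
\end{The}

We do not know whether Theorem \ref{main1} holds for every potential. Our argument uses $\lam>0$ in an essential way and does not apply to the conservative problem.

\subsection{Notes on our result and method}
Call $c\notin\cN_1$ \emph{critical} if $\rho(c)$ is irrational and $\cM_c$ has no dominated splitting. The main task is to estimate the set of critical classes. There are three steps.

\begin{enumerate}
\item[(1)] Characteristics depend monotonically on $c$. It follows that, outside a set of dimension zero, orbits cannot return faster than polynomially. Young's dimension formula then forces a zero exponent. Both ideas have precedents: monotonicity is used for circle maps in \cite{Vee,Tsu}, and MacKay \cite{Mac} showed that hyperbolic cantori have dimension zero.

\item[(2)] Lack of domination is known to produce critical points in a weak sense, see Pujals and Rodriguez Hertz \cite{PRH} and Crovisier and Pujals \cite{CP}. We need much more, namely a vector that is almost neutral for $n$ steps in the past and is contracted at almost the full rate $e^{-\lam n}$ in the future. The difficulty is that near-tangencies could cluster at all time scales. We exclude this by combining polynomial recurrence with Yomdin's bound on near-critical values (Proposition \ref{tangency}).

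\item[(3)] Along an orbit carrying such a vector, the action has an almost degenerate minimum, so three of its derivatives are exponentially small. An orbit segment broken at its midpoint depends on three positions, but dissipation makes the first of them irrelevant. Together with $c$, this leaves three unknowns for three conditions, which gives dimension zero (Proposition \ref{counting}). Estimating probabilities on a grid of approximate orbits is in the spirit of Kaloshin and Hunt \cite{KH}.
\end{enumerate}
Once domination is known, smoothness follows from theorems of Pujals and Sambarino, Hirsch, Pugh and Shub, and Yoccoz.

Section \ref{sec_pre} collects the background. Section \ref{sec_apriori} contains the recurrence estimate and the proof of Theorem \ref{main2}. In Section \ref{sec_main} we carry out steps (2) and (3) and prove Theorem \ref{main1}. The appendix gives a bound on higher derivatives of iterates.

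\section{Preliminaries}\label{sec_pre}

From now on $H$ and $\lam$ are fixed. Hausdorff dimension is stable under countable unions, so we may restrict $c$ to a compact interval $\cI$.

\subsection{Calibrated curves and the Aubry set}
Let $L$ be the Legendre transform of $H$, and put $L_c(x,v,t)=L(x,v,t)-V(x,t)-cv$. Curves are always lifted to $\R$. The solution of \eqref{HJ} is
\[
u_c(x,t)=\min_{\gamma(t)=x}\int_{-\infty}^te^{\lam(s-t)}L_c(\gamma,\dot\gamma,s)\,ds,
\]
and every Lipschitz curve satisfies
\[
e^{\lam b}u_c(\gamma(b),b)-e^{\lam a}u_c(\gamma(a),a)\leq\int_a^be^{\lam s}L_c(\gamma,\dot\gamma,s)\,ds,\quad a<b.
\]
A curve is \emph{$c$-calibrated} if equality holds for all $a<b$ in its domain. The following facts are the usual Tonelli theory for the Lagrangian $e^{\lam s}L_c$, see \cite{Mat,CS,MS}.
\begin{enumerate}
\item[(i)] Each $(x,t)$ is the endpoint of a curve calibrated on $(-\infty,t]$. Such a curve minimizes the action between any two of its points, and it solves \eqref{ODE} with $p=L_v$. At interior points, $\partial_xu_c$ exists and equals $p-c$.
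\item[(ii)] The momenta of these curves are bounded, uniformly for $(V,c)$ in a compact set. The function $u_c$ depends continuously on $(V,c)$, so limits of calibrated curves are calibrated.
\item[(iii)] Two curves that are $c$-calibrated on $(-\infty,t]$ and meet at a time $s<t$ coincide. Indeed, their concatenation at $s$ is calibrated and therefore has no corner.
\end{enumerate}

Let $\gamma$ be $c$-calibrated on $(-\infty,0]$. By (iii), for all integers $q\geq1$ and $m$,
\begin{equation}\label{sign}
\gamma(s)-\gamma(s-q)-m\quad\text{has constant sign for } s<0.
\end{equation}
Hence $\rho(c)=\lim_{s\to-\infty}\gamma(s)/s$ exists, and $|\gamma(0)-\gamma(-q)-q\rho(c)|\leq1$. By (iii) the limit does not depend on $\gamma$. The last inequality and (ii) show that $\rho$ is continuous.

The Aubry set $\cA_c\subset\T\times\R$ is the set of positions and momenta at time $0$ of the curves calibrated on all of $\R$. It is non-empty, compact and $f$-invariant. By (iii), $\pi$ is injective on $\cA_c$, and it conjugates $f|_{\cA_c}$ to the restriction of a circle homeomorphism with rotation number $\rho(c)$. Thus, if $\rho(c)=m/q$ in lowest terms, every orbit in $\cA_c$ is asymptotic in both directions to orbits of period $q$. If $\rho(c)$ is irrational, there is a unique invariant probability measure $\mu_c$. It has zero entropy, and its support $\cM_c$ is minimal.

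Along an orbit of \eqref{ODE}, put $B(s,t)=\partial x(t)/\partial p(s)$. We write $\ee=(0,1)$ for the vertical vector.

\begin{Lem}\label{jacobi}
Along an orbit in $\cA_c$ we have $B(s,t)>0$ for $s<t$. For $z\in\cA_c$ and $n\geq1$, the vector $Df^n(z)\ee$ has slope at most $C$ in absolute value, and
\[\|Df^n(z)\|\leq C\,B(0,n).\]
The constant $C$ is uniform for $(V,c)$ in a compact subset of $C^\infty(\T^2)\times\R$.
\end{Lem}

\begin{proof}
Minimizers have no interior conjugate points, so $B>0$. The slope $G=\eta/\xi$ of a solution $(\xi,\eta)$ of the linearized system satisfies
\[\dot G=-H_{pp}G^2-(2H_{xp}+\lam)G-H_{xx}-V_{xx}.\]
If $|G(t)|$ is large, $G$ blows up within time $1/2$ in one of the two directions. So $|G(t)|\leq C$ whenever $\xi$ has no zero in $(t-1,t+1)$. This gives the bound on the slope, and also $|\partial_t\log B(s,t)|\leq C$ for $t-s\geq1$.

The function $s\mapsto-e^{\lam(t-s)}B(s,t)$ is the first component of the solution equal to $\ee$ at time $t$. Hence $|\partial_s\log B(s,t)|\leq C$ as well, and
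\[0<B(-j,n+i)\leq C\,B(0,n),\quad i,j\in\{0,1\}.\]
These four numbers are the entries of $Df^n(z)$ with respect to the vectors $\ee$, $Df(f^{-1}z)\ee$ and the covectors $dx$, $dx\circ Df(f^nz)$. Both pairs are uniformly non-degenerate, because $B(j,j+1)\geq1/C$ by the compactness in (ii).
\end{proof}

\subsection{Some results from smooth dynamics}
In (T1)--(T3), $f$ is a $C^\infty$ diffeomorphism of a closed surface. These statements apply to our map, after cutting off \eqref{ODE} for large $|p|$.

\begin{enumerate}
\item[\textbf{(T1)}] Let $\mu$ be ergodic, with exponents $\chi_1\geq\chi_2$ and entropy $h$. If $\chi_1<0$, then $\mu$ is carried by a periodic orbit \cite{Kat}. If $\chi_1>0>\chi_2$, the pointwise dimension of $\mu$ equals $h(1/\chi_1-1/\chi_2)$ almost everywhere \cite{You}.

\item[\textbf{(T2)}] Let $\cM$ be minimal and uniquely ergodic. Then $\frac1n\log\sup_{\cM}\|Df^n\|\to\chi_1$, see \cite{Fur}. Suppose also that $\det Df=e^{-\lam}$ on $\cM$ and that $\cM$ has no dominated splitting. Then there are $z\in\cM$ and a unit vector $v$ with $\sup_{n\in\Z}e^{\lam n/2}|Df^n(z)v|<\infty$, see \cite{SS}.

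\item[\textbf{(T3)}] A compact invariant set of non-wandering points, with a dominated splitting and without periodic points, is the union of a hyperbolic set and finitely many periodic normally hyperbolic simple closed $C^1$ curves \cite[Theorem B]{PS}. An $r$-normally hyperbolic invariant closed curve is of class $C^r$, see \cite{HPS}.

\item[\textbf{(T4)}] A $C^\infty$ circle diffeomorphism with Diophantine rotation number is $C^\infty$ conjugate to a rotation \cite{Yoc}.

\item[\textbf{(T5)}] Let $F$ be a real $C^k$ function on a planar disc of radius at most $1$, whose derivatives of order $k$ are bounded by $M\geq1$. For $0<\delta<1$, the set $F(\{|\nabla F|\leq\delta\})$ can be covered by $C_k(M/\delta)^{2/k}$ intervals of length $\delta$, see \cite{Yom}.
\end{enumerate}

\section{Some \emph{a priori} estimates for calibrated curves}\label{sec_apriori}

In this section $V$ is any smooth potential. Constants are uniform for $c$ in the closed $1$-neighborhood $\cI'$ of $\cI$.

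\begin{Lem}\label{monotone}
There is $\kappa>0$ with the following property. Let $c<c'$ belong to $\cI'$. Let $\gamma$ and $\gamma'$ be $c$-calibrated and $c'$-calibrated on $(-\infty,0]$, with $\gamma(0)=\gamma'(0)$. Then
\[\gamma(s)-\gamma'(s)\geq\kappa(c'-c),\quad\text{for all } s\leq-1.\]
In particular, $\rho$ is non-decreasing.
\end{Lem}

\begin{proof}
Put $\delta=c'-c$. Integration by parts shows that $\gamma$ minimizes
\[I_c(\gamma)=\int_{-\infty}^0e^{\lam s}\big(L(\gamma,\dot\gamma,s)-V(\gamma,s)+\lam c\,\gamma\big)\,ds\]
among Lipschitz curves with the same endpoint. Likewise $\gamma'$ minimizes $I_{c'}$. Since
\[
I_c(\max\{\gamma,\gamma'\})+I_{c'}(\min\{\gamma,\gamma'\})
=I_c(\gamma)+I_{c'}(\gamma')-\lam\delta\int_{-\infty}^0e^{\lam s}(\gamma'-\gamma)_+\,ds,
\]
we get $y:=\gamma-\gamma'\geq0$. Subtracting the Euler-Lagrange equations gives
\begin{equation}\label{ydd}
\ddot y\leq C(|y|+|\dot y|)-\kappa_0\delta,
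\end{equation}
where $\kappa_0>0$ is a lower bound for $\lam/L_{vv}$ along calibrated curves.

Suppose that $y(s_0)<\kappa\delta$ for some $s_0\leq-1$. Then $y(s)-\kappa\delta(1-(s-s_0)^2)$ has a negative minimum at an interior point of $[s_0-1,s_0+1]$. At that point $0\leq y\leq\kappa\delta$, $|\dot y|\leq2\kappa\delta$ and $\ddot y\geq-2\kappa\delta$. For small $\kappa$ this contradicts \eqref{ydd}.
\end{proof}

Let $P_q$ be the set of those endpoints of the intervals $\rho^{-1}(m/q)$, $m\in\Z$, that lie in $\cI'$. Since $\rho$ is bounded on $\cI'$, the set $P_q$ has at most $Cq$ elements. Define
\[
\cN_1=\bigcup_{q\geq1}P_q\ \cup\ \bigcap_{K\geq1}\big\{c:\ \operatorname{dist}(c,P_q)<q^{-K}\text{ for infinitely many }q\big\}.
\]
The series $\sum_q q\cdot q^{-Ks}$ converges for $s>2/K$. Therefore $\cN_1$ has Hausdorff dimension zero.

\begin{Pro}\label{recurrence}
Let $c\in\cI\setminus\cN_1$, with $\rho(c)$ irrational. There is an integer $K\geq1$ such that
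\begin{equation}\label{separation}
\|\pi f^q(z)-\pi z\|_\T\geq(q+1)^{-K},\quad\text{for all } z\in\cA_c,\ q\geq1.
\end{equation}
Moreover, $\rho(c)$ is Diophantine, the exponents of $\mu_c$ are $0$ and $-\lam$, and
\begin{equation}\label{subexp}
\lim_{n\to\infty}\frac1n\log\sup_{z\in\cM_c}\|Df^n(z)\|=0.
\end{equation}
\end{Pro}

\begin{proof}
Let $\gamma$ be $c$-calibrated, and suppose that $|\gamma(0)-\gamma(-q)-m|<\kappa\delta$ with $0<\delta\leq1$. By Lemma \ref{monotone}, a $(c+\delta)$-calibrated curve $\gamma'$ ending at $\gamma(0)$ satisfies $\gamma'(0)-\gamma'(-q)>m$. Then \eqref{sign} gives $\rho(c+\delta)\geq m/q$. In the same way $\rho(c-\delta)\leq m/q$. As $\rho$ is continuous and $\rho(c)\neq m/q$, we obtain $\operatorname{dist}(c,P_q)\leq\delta$. Hence
\[\|\gamma(0)-\gamma(-q)\|_\T\geq\kappa\min\{1,\operatorname{dist}(c,P_q)\},\]
and \eqref{separation} follows from $c\notin\cN_1$.

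For an orbit in $\cA_c$, the numbers $\gamma(j)-\gamma(j-q)-m$, $j\in\Z$, have one sign and have mean $q\rho(c)-m$. So $|q\rho(c)-m|\geq(q+1)^{-K}$, and $\rho(c)$ is Diophantine.

If $U$ is a disc of radius $r$ and $2r<(q+1)^{-K}$, the sets $f^j(U\cap\cM_c)$, $0\leq j\leq q$, are disjoint. Thus $\mu_c(U)\leq Cr^{1/K}$, and the lower pointwise dimension of $\mu_c$ is at least $1/K$. The exponents satisfy $\chi_1+\chi_2=-\lam$, so $\chi_2<0$. Since $\mu_c$ has zero entropy and is not periodic, (T1) excludes both $\chi_1>0$ and $\chi_1<0$. Now \eqref{subexp} follows from (T2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Item (1) holds because $c\notin\bigcup_qP_q$, and item (2) is part of Proposition \ref{recurrence}.

Suppose that $\cM_c$ has a dominated splitting. It is minimal and has a zero exponent, so it contains no hyperbolic set. By (T3) it contains a normally hyperbolic simple closed curve. The projection $\pi$ is injective on $\cA_c$, so this curve projects onto $\T$ and is equal to $\cA_c$.

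The restriction of $f$ to this curve is a uniquely ergodic $C^1$ diffeomorphism. Its tangential growth rate converges uniformly, and the limit is $0$ because the curve is mapped onto itself. The normal rate is then uniformly $-\lam$. So the curve is $r$-normally attracting for every $r$, and it is of class $C^\infty$.

Let $\gamma_\theta$ be the corresponding smooth family of calibrated curves, parametrized regularly by the curve and increasing in $\theta$. The function $t\mapsto\partial_\theta\gamma_\theta(t)\geq0$ is the first component of a non-zero solution of the linearized system. Its zeros would be simple, so it is positive. Hence the invariant torus is the graph of a smooth function $p(x,t)$. By (i),
\[u_c(x,t)=u_c(\gamma_0(t),t)+\int_{\gamma_0(t)}^x\big(p(y,t)-c\big)\,dy.\]
The first term is smooth because $\gamma_0$ is calibrated. Thus $u_c\in C^\infty(\T^2)$. The smooth conjugacy is given by (T4).
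\end{proof}

\section{Critical classes and proof of the dichotomy}\label{sec_main}

\subsection{Sharp tangencies}
The first result is deterministic.

\begin{Pro}\label{tangency}
Let $c$ be critical and let $\vep>0$. For infinitely many $n$, there are a point $z\in\cM_c$ and a unit vector $v$ such that
\[|Df^{-n}(z)v|\leq e^{\vep n},\qquad|Df^n(z)v|\leq e^{-\lam n+\vep n}.\]
\end{Pro}

\begin{proof}
Put $\ell=\lam/2$, $\sigma=\vep/4$ and $\ell'=\ell-3\sigma$. We may assume that $\sigma<\ell/10$. The matrices $A^n=e^{\ell n}Df^n$ have determinant $1$. By (T2) there are $z\in\cM_c$ and a unit vector $v$ such that
\[S(j):=\log|A^j(z)v|\]
is bounded above on $\Z$. It is enough to find, for every large $m$, integers $j$ and $n\geq m$ with
\begin{equation}\label{peak}
\max\{S(j-n),S(j+n)\}\leq S(j)-(\ell-4\sigma)n.
\end{equation}
Indeed, the point $f^jz$ and the direction of $A^j(z)v$ then have the required properties.

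\medskip
\emph{Step 1: there are few bad times.} Let $\delta=e^{-\sigma m}$. Let $N$ be the largest integer with $(2N+1)^{-K}>\delta$, where $K$ comes from \eqref{separation}. Note that $N$ is comparable to $e^{\sigma m/K}$. Call $j\in[-N,N]$ \emph{bad} if $\|Df^{2m}(f^{j-m}z)\|\leq\delta$. We claim that, for each $\eta>0$ and all large $m$,
\begin{equation}\label{fewbad}
\#\{\text{bad times}\}\leq N^\eta.
\end{equation}

Fix $k\geq2$ and $\vep'>0$, and put $\Lambda=e^{\vep'm}$. Let $m$ be large. By \eqref{subexp} and Lemma \ref{tame}, we can cover $\cM_c$ by $C\Lambda^{10}$ discs on which the $k$-th derivatives of $F=\pi f^{2m}$ are at most $\Lambda^{C_k}$. By (T5), the values of $F$ at the points of $\cM_c$ where $|\nabla F|\leq\delta$ lie in $\Lambda^{C_k'}\delta^{-2/k}$ intervals of length $\delta$. If $j$ is bad, $\pi f^{j+m}z$ is such a value. By \eqref{separation}, different bad times give values more than $\delta$ apart. Choosing first $k$ large and then $\vep'$ small, we get \eqref{fewbad}.

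\medskip
\emph{Step 2: the other times.} For $A_1,A_2\in SL(2,\R)$ and a unit vector $w$, we have
\[\|A_2A_1\|\leq\|A_1\|\,|A_2w|+\|A_2\|\,|A_1^{-1}w|.\]
To see this, take a unit vector $w'$ and write $A_1w'=\alpha w+\beta w^\perp$. Then $|\alpha|\leq\|A_1\|$ and $|\beta|=|w'\wedge A_1^{-1}w|\leq|A_1^{-1}w|$.

Apply this to $A_1=A^m(f^{j-m}z)$ and $A_2=A^m(f^jz)$. By \eqref{subexp}, their norms are at most $e^{(\ell+\sigma)m}$. If $j$ is not bad, then $\|A_2A_1\|\geq e^{(2\ell-\sigma)m}$, and therefore
\begin{equation}\label{convex}
\max\{S(j-m),S(j+m)\}\geq S(j)+\ell'm.
\end{equation}

\medskip
\emph{Step 3: induction on the number of bad times.} Put $s(i)=S(im)/m$ for $|i|\leq N':=\lfloor N/m\rfloor$, so that $|s(i+1)-s(i)|\leq2\ell$. Call the index $i$ bad if $im$ is a bad time. We say that an interval of integers $[a,b]$ has \emph{defect at most $D$} if there is a \emph{vertex} $t\in[a,b]$ such that
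\begin{align*}
s(j)-s(i)&\leq-\ell'(j-i)+D&&\text{for } a\leq i\leq j\leq t,\\
s(j)-s(i)&\geq\ell'(j-i)-D&&\text{for } t\leq i\leq j\leq b.
\end{align*}
Suppose that no interior index of $[a,b]$ is bad. By \eqref{convex}, once an increment of $s$ exceeds $-\ell'$, all later increments are at least $\ell'$. So the defect is at most $D_0=\lceil2\ell\rceil$.

Assume now that \eqref{peak} fails for all $j$ and all $n\geq m$. Fix integers $R\geq1/\sigma$ and $R_1\geq2+3\ell R$. Let $[a,d]$ and $[d,b]$ have defect at most $D$, a positive integer, with vertices $t_1$ and $t_2$. Put $h=RD$. If both $d-t_1\geq h$ and $t_2-d\geq h$, then
\[s(d)-s(d\pm h)\geq\ell'h-D\geq(\ell-4\sigma)h,\]
which is \eqref{peak} with $n=hm$. So one of these two lengths is less than $h$. If $d-t_1<h$, take $t_2$ as the vertex of $[a,b]$; otherwise take $t_1$. The short interval contributes an error of at most $3\ell h$. Hence $[a,b]$ has defect at most $2D+3\ell h\leq R_1D$.

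Splitting at the median bad index, we conclude by induction that an interval with fewer than $2^\nu$ bad interior indices has defect at most $R_1^\nu D_0$. Since $R_1$ does not depend on $m$, we may use \eqref{fewbad} with $\eta\log_2R_1<1/2$. For large $m$, the interval $[-N',N']$ then has defect at most $N^{1/2}$, and
\[\max\{s(-N'),s(N')\}\geq\ell'N'-N^{1/2}.\]
The right-hand side tends to infinity with $m$, while $S$ is bounded above. This contradiction proves \eqref{peak}.
\end{proof}

\subsection{The probability of a tangency}
Now let $V$ be the random potential \eqref{random}. Fix $\vep>0$ and an integer $K\geq1$, and put
\[\Lambda=e^{\vep n},\qquad r=r_n=e^{-\lam n/2}.\]
A triple $(V,c,z)$, with $c\in\cI$ and $z\in\cA_c$, is an \emph{$n$-tangency} if the orbit $z_j=(x_j,p_j)=f^j(z)$ satisfies:
\begin{enumerate}
\item[(E1)] $\|Df^j(z_i)\|\leq\Lambda$ for $-n\leq i\leq i+j\leq n$;
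\item[(E2)] $|Df^{-n}(z)v|\leq\Lambda$ and $|Df^n(z)v|\leq r^2\Lambda$ for some unit vector $v$;
\item[(E3)] $\|x_j-x_0\|_\T\geq n^{-K}$ for $0<|j|\leq n$.
\end{enumerate}
Let $Z_n(V)$ be the number of intervals $[jr,(j+1)r]$, $j\in\Z$, that contain the class $c$ of an $n$-tangency with potential $V$. The $n$-tangencies form a compact set, so $Z_n$ is measurable.

\begin{Pro}\label{counting}
There is an absolute constant $C_*$ such that, if $\vep<\lam/C_*$, then
\[\mathbb{E}\,Z_n\leq e^{C_*\vep n}\quad\text{for all large } n.\]
\end{Pro}

In the rest of this subsection, \emph{constants in exponents of $\Lambda$ are absolute}. The integer $n$ is large in terms of $H,\lam,\cI,\vep,K$, so that $\Lambda$ absorbs all other constants and all fixed powers of $n$. We write $w=(V,c)$ and measure $V$ in the $C^6$ norm.

We first set up local coordinates. Since $\det Df^n=r^2$, condition (E2) gives $\|Df^n(z_{-n})\|\geq\Lambda^{-1}$ and $\|Df^n(z_0)\|\geq\Lambda^{-1}$. By Lemma \ref{jacobi}, every $n$-tangency satisfies
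\begin{equation}\label{twist}
B(-n,0)\geq\Lambda^{-2},\qquad B(0,n)\geq\Lambda^{-2}.
\end{equation}
Fix an $n$-tangency $(w_*,z_*)$, called the \emph{reference}. Let $y_*,x_*,y_*'$ be its lifted positions at times $-n,0,n$. We apply Lemma \ref{tame} with $k=4$, the bound \eqref{twist}, and the implicit function theorem. They give a ball $\mathcal U$ of radius $\Lambda^{-C}$ about $(x_*,y_*,y_*',w_*)$ with the following properties.

For $(x,y,y',w)\in\mathcal U$ there are an orbit from position $y$ at time $-n$ to $x$ at time $0$, and an orbit from $x$ at time $0$ to $y'$ at time $n$. They are unique within a distance $\Lambda^{-C'}$ of the reference. Their momenta at time $0$, denoted by $\phi(x,y,w)$ and $\psi(x,y',w)$, have derivatives of orders $1$ to $4$ bounded by a power of $\Lambda$. The bound \eqref{twist} holds along them up to a factor $2$.

Let $\mathcal S$ be the integral of $e^{\lam s}L_c$ over $[-n,n]$ along the resulting broken curve. By the first variation formula,
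\[\Psi:=\partial_x\mathcal S=\phi-\psi.\]
We define $J:\mathcal U\to\R^3$ by
\[J=(\Psi,\Psi_x,\Psi_{xx}).\]
The identity $\det Df^n=r^2$ gives $\Psi_y=\phi_y=-r^2/B(-n,0)$ on $\mathcal U$. Differentiating twice in $x$, we find that $J$ hardly depends on $y$:
\begin{equation}\label{forget}
|\partial_yJ|\leq r^2\Lambda^C\quad\text{on }\mathcal U.
\end{equation}

\begin{Lem}\label{small}
Suppose that $\vep/\lam$ is less than a small absolute constant. Let $(w,z)$ be an $n$-tangency whose orbit is the broken orbit associated with a point $(x_0,x_{-n},x_n,w)$ of the concentric ball $\frac12\mathcal U$. Then
\[|J(x_0,x_{-n},x_n,w)|\leq r\Lambda^C.\]
\end{Lem}

\begin{proof}
The orbit has no corner, so $\Psi=0$. Write $v=(v_1,v_2)$ for the vector in (E2). We have $Df^n(z_{-n})\ee=B(-n,0)(1,\phi_x)$. Taking the wedge product with $v$, we get
\[B(-n,0)\,|v_2-\phi_xv_1|=r^2\,|\ee\wedge Df^{-n}(z)v|\leq r^2\Lambda.\]
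The curve $p=\psi(x,x_n,w)$ is a level curve of $\pi f^n$, so
\[B(0,n)\,|v_2-\psi_xv_1|=|dx(Df^n(z)v)|\leq r^2\Lambda.\]
By Lemma \ref{jacobi}, $\phi_x$ is bounded. The first inequality and \eqref{twist} therefore show that $|v_1|$ is bounded below. Combining the two inequalities gives $|\Psi_x|\leq r^2\Lambda^4$.

Since the orbit is calibrated, $x\mapsto\mathcal S(x,x_{-n},x_n,w)$ has a minimum at $x_0$. For small $\vep/\lam$, the points $x_0\pm r$ are in its domain. Taylor's formula gives
\[0\leq\tfrac12\Psi_xr^2\pm\tfrac16\Psi_{xx}r^3+\Lambda^Cr^4.\]
Hence $|\Psi_{xx}|\leq r\Lambda^C$.
\end{proof}

The next lemma says that three of the random coefficients control $J$.

\begin{Lem}\label{transversal}
There are $k_1,k_2,k_3\in\Z^2$ such that the matrix $\mathbf M=\partial J/\partial(a_{k_1},a_{k_2},a_{k_3})$, evaluated at the center of $\mathcal U$, satisfies $\|\mathbf M^{-1}\|\leq\Lambda^C$.
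\end{Lem}

\begin{proof}
Put $\tau=n^{-K-1}$. Let $W\in C^\infty(\T^2)$ be supported in the box $|x-x_*|\leq n^{-K}/2$, $-\tau\leq t\leq0$. Speeds are bounded, so by (E3) the reference curve, for $-n<s\leq n$, meets this box only when $s\in[-\tau,0]$. Let $X_s(x,p)$ be the position at time $s$ of the orbit through $(x,p)$ at time $0$, and set
\[\widetilde W(x,p)=\int_{-\tau}^0e^{\lam s}\,W(X_s(x,p),s)\,ds.\]
Freeze $(y,y',w)=(y_*,y_*',w_*)$. Both halves of the broken curve are extremals with fixed endpoints. Hence, for $x$ near $x_*$,
\begin{equation}\label{variation}
D_V\mathcal S\cdot W=-\widetilde W(x,\phi(x)).
\end{equation}
Thus $-D_VJ\cdot W$ consists of the first three derivatives of $x\mapsto\widetilde W(x,\phi(x))$.

\medskip
\emph{Step 1: five test functions.} Fix $\zeta$ supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Fix $\vartheta$ supported in $(-1,0)$ with integral $1$. Take both in the Gevrey class of order $3/2$. With $\vartheta_\tau(t)=\tau^{-1}\vartheta(t/\tau)$ and $h=x-x_*$, put
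\[
W_j=\vartheta_\tau(t)\,\zeta(n^Kh)\frac{h^j}{j!}\quad(j=1,2,3),\qquad
W_{3+j}=-\vartheta_\tau'(t)\,\zeta(n^Kh)\frac{h^j}{j!}\quad(j=1,2).
\]
The cutoff $\zeta$ equals $1$ along the orbits near the reference for $s\in[-\tau,0]$. We integrate by parts in $\widetilde W_4$ and $\widetilde W_5$. Up to errors $O(\tau)$, the $3$-jets of $\widetilde W_1,\dots,\widetilde W_5$ at $z_*$ are then those of
\[h,\qquad \frac{h^2}2,\qquad \frac{h^3}6,\qquad H_p(x,p,0)+\lam h,\qquad hH_p(x,p,0)+\frac{\lam h^2}2.\]

Let $\mathsf D=\partial_x+\phi_x(x_*)\partial_p$. This is a constant vector field, and it is bounded by Lemma \ref{jacobi}. Evaluate the five functionals
\[\mathsf D,\quad\mathsf D^2,\quad\mathsf D^3,\quad\partial_p,\quad\mathsf D\partial_p\]
at $z_*$ on the five functions just listed. The resulting matrix is bounded and block triangular, with determinant $H_{pp}^2$. So, for large $n$, there are linear combinations $U_1,U_2,U_3$ of the $W_j$, with bounded coefficients, such that
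\[\mathsf D^j\widetilde U_i(z_*)=\delta_{ij}\quad(j=1,2,3),\qquad\partial_p\widetilde U_i(z_*)=\mathsf D\partial_p\widetilde U_i(z_*)=0.\]
The graph of $\phi$ differs from its tangent line by $O(h^2)$, and $\partial_p\widetilde U_i=O(h^2)$ between the two. Hence the restrictions of $\widetilde U_i$ to the graph and to the line have the same $3$-jet at $x_*$. By \eqref{variation}, the matrix with columns $D_VJ\cdot U_i$ is exactly $-\mathrm{Id}$.

\medskip
\emph{Step 2: passage to Fourier modes.} By the Gevrey regularity of $\zeta$ and $\vartheta$, the coefficients of $U_i$ in the basis $(g_k)$ are at most $n^{C_K}\exp(-(\tau|k|)^{1/2})$. Deleting the modes $|k|>n^{K+5}$ changes $U_i$ by at most $e^{-n^2/2}$ in $C^6$. Since $\|D_VJ\|\leq\Lambda^C$, the truncated functions still give a determinant of modulus at least $1/2$.

Expand this determinant by multilinearity. The number of terms and their coefficients are bounded by powers of $n$. So there are indices with $|k_i|\leq n^{K+5}$ and
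\[\big|\det\big(D_VJ\cdot g_{k_1},\,D_VJ\cdot g_{k_2},\,D_VJ\cdot g_{k_3}\big)\big|\geq n^{-C_K}.\]
For these indices $\sigma_{k_i}\geq\exp(-C_K\log^2n)$. Therefore $|\det\mathbf M|\geq\Lambda^{-1}$ for large $n$. The entries of $\mathbf M$ are at most $\Lambda^C$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counting}]
Let $\delta=\Lambda^{-C_1}$, where $C_1$ is an absolute constant, large compared with the exponents above. We take $C_*\geq2C_1$, so that $r\leq\delta$.

Choose $R$ such that $\sum_{|k|>R}\sigma_k\|g_k\|_{C^6}\leq\delta$. For each $|k|\leq R$, cut the range of $a_k$ into $\lceil1/\delta\rceil$ equal intervals. This divides the probability space into finitely many boxes, on each of which $V$ varies by $O(\delta)$ in $C^6$. Conditionally on a box, the $a_k$ are independent and uniform on intervals of length at least $\delta$. It suffices to bound the conditional expectation of $Z_n$ on one box $Q$.

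Divide the bounded range of $(z_{-n},c)$ into $O(\delta^{-3})$ cubes of side $\delta$. Consider a cube for which there is an $n$-tangency with $V\in Q$, and choose one as the reference. By Lemma \ref{tame}, the orbit of any other $n$-tangency with the same box and cube stays within $O(\Lambda^2\delta)$ of the reference for $|j|\leq n$. So Lemma \ref{small} applies to it.

Now replace $x_{-n}$ by $y_*$, using \eqref{forget}. Replace $x_0,x_n,c$ by points of $r\Z$ at distance at most $r$. We see that, if such a tangency has $c\in[jr,(j+1)r]$, then
\begin{equation}\label{grid}
|J(x,y_*,y',V,jr)|\leq r\Lambda^C
\end{equation}
for some point $(x,y',jr)\in(r\Z)^3$ within $\Lambda^3\delta$ of $(x_*,y_*',c_*)$. There are $O(r^{-3})$ such grid points.

Fix one of them, and fix all coefficients of $V\in Q$ except $\mathbf a=(a_{k_1},a_{k_2},a_{k_3})$ from Lemma \ref{transversal}. By the choice of $C_1$,
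\[\|\partial_{\mathbf a}J-\mathbf M\|\leq\Lambda^C\delta\leq\tfrac12\|\mathbf M^{-1}\|^{-1}\]
throughout the range of $\mathbf a$, which is convex. Hence $|J(\mathbf a)-J(\mathbf a')|\geq\Lambda^{-C}|\mathbf a-\mathbf a'|$. The set of $\mathbf a$ satisfying \eqref{grid} thus has diameter at most $r\Lambda^C$, and its conditional probability is at most $(r\Lambda^C/\delta)^3$.

Summing over the cubes and the grid points, we obtain
\[\mathbb E(Z_n\mid Q)\leq O(\delta^{-3})\cdot O(r^{-3})\cdot(r\Lambda^C/\delta)^3\leq\Lambda^{C_*},\]
for a suitable absolute constant $C_*$.
\end{proof}

\subsection{The dichotomy}
For periodic orbits, the usual transversality argument is enough.

\begin{Lem}\label{periodic}
For almost every $V$, only countably many $c$ are such that $\cA_c$ contains a non-hyperbolic periodic orbit.
\end{Lem}

\begin{proof}
Consider such an orbit, with rotation number $m/q$ in lowest terms. Since $\det Df^q<1$, one of its multipliers is $\pm1$. So it gives a zero of one of the two maps
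\[\Theta(z,c,V)=\big(f^q(z)-z-(m,0),\ \operatorname{tr}Df^q(z)\mp(1+e^{-\lam q})\big)\in\R^3,\]
where $f$ is lifted to $\R^2$.

We claim that $D_V\Theta$ is onto at this zero. By (iii), the closed curve $(\gamma(t),t)$ is embedded in $\T^2$. We may therefore use perturbations equal to $\vartheta(t)(x-\gamma(t))^j/j!$ near the arc $0<t<1$ and to zero near the rest of the curve, with $\vartheta\in C_c^\infty(0,1)$. For $j=1$, the variation of $f^q(z)$ is $-\int\vartheta(t)\,\partial z(q)/\partial p(t)\,dt$. These vectors span $\R^2$, since $B(s,t)\neq0$ for $s<t$. For $j=2$ the orbit does not move, and the variation of the trace is $-\int\vartheta(t)B(t,t+q)\,dt$, which can be made non-zero. This proves the claim.

Trigonometric polynomials are dense, so some minor $\det\partial\Theta/\partial(a_{k_1},a_{k_2},a_{k_3})$ is non-zero at this point. Fix $m,q$, the sign and the three indices, and restrict $\Theta$ to the open set where this minor does not vanish. Fix all the other coefficients. By Sard's theorem, for almost every $(a_{k_1},a_{k_2},a_{k_3})$, zero is a regular value of $(z,c)\mapsto\Theta(z,c,V)$. The zeros are then isolated, hence countable. Fubini's theorem and a countable union finish the proof.
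\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\vep\in(0,\lam/C_*)$ be rational, let $K\geq1$, and put $s=4C_*\vep/\lam$. By Proposition \ref{counting}, $\mathbb E(Z_nr_n^s)\leq e^{-C_*\vep n}$ for large $n$. Hence, for almost every $V$,
\[\sum_nZ_n(V)\,r_n^s<\infty\]
for all these pairs $(\vep,K)$ at once. Fix such a $V$, which also satisfies Lemma \ref{periodic}. Let $E(\vep,K)$ be the set of $c\in\cI$ that admit an $n$-tangency for infinitely many $n$. The convergence of the series shows that
\[\dim_HE(\vep,K)\leq4C_*\vep/\lam.\]

Let $c\in\cI$ be critical. By \eqref{separation}, there is $K$, independent of $\vep$, such that (E3) holds on $\cM_c$ for all large $n$. For each $\vep$, condition (E1) holds on $\cM_c$ for all large $n$ by \eqref{subexp}. By Proposition \ref{tangency}, (E2) holds at some point of $\cM_c$ for infinitely many $n$. So every critical class lies in
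\[\cN_2=\bigcup_K\bigcap_\vep E(\vep,K),\]
which has Hausdorff dimension zero.

Let $\cN$ be the union of $\cN_1$, $\cN_2$ and the countable set of Lemma \ref{periodic}, and let $c\in\cI\setminus\cN$. If $\rho(c)$ is irrational, then $\cM_c$ has a dominated splitting, and Theorem \ref{main2} gives (B). If $\rho(c)=m/q$, then $\rho$ is constant near $c$ by the same theorem. The periodic points in $\cA_c$ are hyperbolic fixed points of $f^q$ and form a compact set, so there are finitely many of them. Every other orbit in $\cA_c$ is asymptotic to periodic orbits, as recalled in Section \ref{sec_pre}. This is (A).
\end{proof}

\appendix
\section{}

We prove the bound on higher derivatives used in Section \ref{sec_main}. Fix $k\geq2$, and let $w=(V,c)$ vary in $C^{k+2}(\T^2)\times\R$. The map $(z,w)\mapsto f_w(z)$ is of class $C^k$, with bounded derivatives on bounded sets.

\begin{Lem}\label{tame}
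Let $w$ and the points $z_j=f_w^j(z_0)$, $0\leq j\leq n$, lie in fixed bounded sets. Let $\Lambda\geq n$ be sufficiently large, and suppose that $\|Df_w^j(z_i)\|\leq\Lambda$ for $0\leq i\leq i+j\leq n$. If $(z',w')$ is within $\delta\leq\Lambda^{-5}$ of $(z_0,w)$, then for $0\leq j\leq n$:
\begin{enumerate}
\item[(1)] $|f_{w'}^j(z')-z_j|\leq C\Lambda^2\delta$;
\item[(2)] the derivatives of orders $1$ to $k$ of $(z',w')\mapsto f^j_{w'}(z')$ are at most $\Lambda^{C_k}$, where $C_k$ depends only on $k$.
\end{enumerate}
\end{Lem}

\begin{proof}
The errors $d_j=f^j_{w'}(z')-z_j$ satisfy $d_{j+1}=Df_w(z_j)d_j+O(|d_j|^2+\delta)$. By variation of constants,
\[|d_j|\leq\Lambda\delta+C\Lambda\sum_{i<j}\big(|d_i|^2+\delta\big).\]
Since $n\leq\Lambda$ and $\delta\leq\Lambda^{-5}$, item (1) follows by induction.

The one-step differentials along the two orbits therefore differ by $O(\Lambda^{-3})$. Let $M$ be the largest norm of a product of consecutive differentials along the new orbit. Variation of constants gives $M\leq\Lambda+n\Lambda\cdot O(\Lambda^{-3})M$, so $M\leq2\Lambda$.

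Finally, each derivative $Y_j$ of $f^j_{w'}(z')$ with respect to $(z',w')$ satisfies
\[Y_{j+1}=Df_{w'}\big(f^j_{w'}(z')\big)Y_j+R_j,\]
where $R_j$ is a polynomial of degree at most $k$, with bounded coefficients, in the derivatives of lower order. Hence $\|Y_j\|\leq2\Lambda\big(1+\sum_{i<j}\|R_i\|\big)$. Item (2) follows by induction on the order.
\end{proof}

\end{document}
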